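# A short proof of Flicker's theorem on motivic torsors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over a subfield of $\mathbb C$ of virtual cohomological dimension at most one, the torsor comparing the de Rham and Betti realizations of one-motives is characterized by its Artin quotient and by its classes at a dense set of orderings. We reprove this theorem of Flicker. The local analysis in the original proof is replaced by the remark that the Frobenius at infinity is itself a real point of the de Rham group. We also justify the passage from the algebraic quotients to the whole torsor, which is not formal.

&nbsp;

A one-motive, in the sense of Deligne ([D-III], §10), is a homomorphism from a lattice to a semi-abelian variety. It has de Rham, $\ell$-adic and Betti realizations. Fix a field $k$ and an embedding $\sigma:k\hookrightarrow\mathbb C$, and let $\bar k$ be the algebraic closure of $k$ in $\mathbb C$. The realizations of the one-motives over $k$ generate a Tannakian category $\mathcal M_k$, whose morphisms are given by absolute Hodge cycles. The Betti and de Rham fiber functors define affine $k$-schemes
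$$G_\sigma=\operatorname{Aut}^\otimes(H_\sigma\otimes k),\qquad G=\operatorname{Aut}^\otimes(H_{\rm DR}),\qquad P_\sigma=\operatorname{Hom}^\otimes(H_{\rm DR},H_\sigma\otimes k).$$
The *motivic torsor* $P_\sigma$ is a right $G_\sigma$-torsor (for the fpqc topology), and $G$ is its group of automorphisms.

The subcategory generated by abelian varieties and Artin motives gives in the same way $G_\sigma^{\rm red}$, $G^{\rm red}$ and $P_\sigma^{\rm red}$. The kernel $U$ of $G\to G^{\rm red}$ acts trivially on the graded pieces of the weight filtration, so it is pro-unipotent. The Artin motives alone give a quotient $p:P_\sigma\to P_\sigma^{\rm Art}=\operatorname{Spec}\bar k$, which is a torsor under the constant profinite group $G_\sigma/G_\sigma^0=\operatorname{Gal}(\bar k/k)$. The automorphism group $G/G^0$ of this torsor is therefore $\operatorname{Gal}(\bar k/k)$, with the Galois action given by conjugation.

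Let $A$ be an abelian variety over a field $K$ that embeds in $\mathbb C$. We write $G_A$ for the image in $GL(H_{\rm DR}(A))$ of the de Rham group of $\mathcal M_K$. Since Hodge cycles on abelian varieties are absolute, $G_A$ has the following standard description ([D2], 2.9, 2.11, 3.4; [DM], 6.22, 6.23).

**(G)** *Each embedding $K\hookrightarrow\mathbb C$ identifies $G_A^0\otimes_K\mathbb C$ with the complexification of the Mumford–Tate group $\operatorname{MT}(A)$. The group $\operatorname{Gal}(\bar K/K)$ maps continuously onto the group of geometric components of $G_A$. If $K'$ is an extension of $K$ that embeds in $\mathbb C$, the group attached to $A_{K'}$ is the union of the components of $G_A\otimes_KK'$ that come from $\operatorname{Gal}(\bar K'/K')$.*

We also recall the Serre group ([M1], Ch. I). Let $E_1\subset E_2\subset\cdots$ be Galois CM fields whose union contains every CM field. For each $m$ and each CM type of $E_m$, choose an abelian variety of that type over a number field, and restrict scalars to $\mathbb Q$. Let $A_n$ be the product of these varieties for $m\le n$. Then $\operatorname{MT}(A_n)$ is the Serre group of $E_n$. Put $T_n=G^0_{A_n}$.

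**(S)** *The cocharacter group of the torus $\operatorname{MT}(A_n)$ is generated by the conjugates $\tau\mu$, $\tau\in\operatorname{Aut}\mathbb C$, of the Hodge cocharacter $\mu$. The largest commutative quotient of $G^{{\rm red},0}$ is $\varprojlim T_n$.*

In particular $T_{n+1}\to T_n$ is onto on cocharacters, so its kernel is connected.

Finally, let $\operatorname{Sper}k$ be the space of orderings of $k$, and let $k_\xi\subset\bar k$ be a real closure at $\xi\in\operatorname{Sper}k$. We assume that $\operatorname{vcd}(k)\le1$, that is, $k(\sqrt{-1})$ has cohomological dimension at most one.

**Theorem.** *Let $P'$ be a $G_\sigma$-torsor over $k$ with an equivariant map $p':P'\to P_\sigma^{\rm Art}$. Suppose that $P'$ and $P_\sigma$ become isomorphic over $k_\xi$ for all $\xi$ in a dense subset $\Xi$ of $\operatorname{Sper}k$. Then some isomorphism of $G_\sigma$-torsors $\lambda:P_\sigma\to P'$ over $k$ satisfies $p'\circ\lambda=p$.*

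*The corresponding statement for $G_\sigma^{\rm red}$ and $P_\sigma^{\rm red}$ is also true.*

This is the theorem of Flicker [F]. It followed work over $\mathbb Q$ by Wintenberger [W] and by Blasius and Borovoi [BB]. As in [F], the global input is Scheiderer's Hasse principle ([Sch], Theorem 4.1), which is Steinberg's theorem when $k$ has no ordering.

**(H)** *A torsor under a connected linear algebraic $k$-group has a $k$-point if it has a $k_\xi$-point for every $\xi\in\Xi$.*

Most of the proof in [F] is spent on finding a $k_\xi$-point in a certain component of the de Rham group. It treats archimedean orderings by computing the Tannakian groups of several categories of real Hodge structures. It then reaches the other orderings through the topology of $\operatorname{Sper}$. We write the point down over $\mathbb R$, and transfer its existence to any real closed field by one identity of sums of squares. In this way Step 1 below and part (a) of the Proposition replace the whole argument of [F] up to its last inference.

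That inference deduces the triviality of a torsor from the triviality of its algebraic quotients. It is not justified in [F], and it fails for general connected affine group schemes (Remark 1). Milne [M2] pointed out the same difficulty in [BB], and showed that over $\mathbb Q$ the obstruction group is uncountable for CM motives. The rest of our proof supplies this inference. It is only there that we need (S) and a result of Deligne and Noot on Mumford–Tate groups.

The treatment of torsors relative to a fixed quotient, and the separation of the Serre group from the derived group, follow [M2]. The centralizer computation in Step 1 is due to Artin and Schreier, and the description of the de Rham real structure by $F_\infty$ is classical. Both are also used in [F].

*Proof of theorem.* The scheme $I$ of $G_\sigma$-isomorphisms $P_\sigma\to P'$ is a $G$-torsor. Through $p$ and $p'$, an isomorphism induces an automorphism of $P_\sigma^{\rm Art}$. This gives an equivariant map $I\to G/G^0$. Its fiber $Q$ over $1$ is a $G^0$-torsor, and the theorem asserts that $Q(k)\ne\emptyset$.

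In Steps 1–3 we treat the reductive case and omit the superscript "red". Thus $G^0=\varprojlim G_A^0$, where $A$ runs over the abelian varieties over $k$. Let $I_A$ and $Q_A$ be the torsors under $G_A$ and $G_A^0$ deduced from $I$ and $Q$. Then $Q_A$ is the fiber over $1$ of $I_A\to G_A/G_A^0$. The letter $R$ denotes any of the fields $k_\xi$ with $\xi\in\Xi$.

*Step 1: $Q_A(R)$ is not empty.* Let $c$ generate $\operatorname{Gal}(\bar k/R)$. The group $(G/G^0)(R)$ is the centralizer of $c$ in $\operatorname{Gal}(\bar k/k)$. An element of this centralizer preserves $R$ and its unique ordering. It thus permutes the roots in $R$ of any nonzero polynomial over $k$ without changing their order, so it is the identity on $R$. Hence $(G/G^0)(R)=\{1,c\}$.

By hypothesis $I$ has an $R$-point, which lies over $1$ or over $c$. Let $x$ be its image in $I_A(R)$. In the first case $x\in Q_A(R)$. In the second case, part (a) of the Proposition below, applied to $A_R$, gives $g\in G_A(R)$ in the component of $c$. Then $xg\in Q_A(R)$.

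It follows from (H) that every $Q_A$ has a $k$-point. We now choose such points compatibly.

*Step 2: the commutative quotient.* Step 1 and part (b) of the Proposition show that
$$Q_A(R)\to Q_{A_n}(R)\ \text{ is onto whenever $A_n$ is a direct factor of $A$.}\tag{$*$}$$
Choose $q_1\in Q_{A_1}(k)$. Given $q_n\in Q_{A_n}(k)$, the fiber of $Q_{A_{n+1}}$ over $q_n$ is a torsor under the connected group $\ker(T_{n+1}\to T_n)$. By $(*)$ and (H) it has a $k$-point $q_{n+1}$. Let $D$ be the derived group of $G^0$. By (S), the sequence $q=(q_n)$ is a $k$-point of $Q/D$.

*Step 3: the derived group.* The fiber $Y$ of $Q$ over $q$ is a $D$-torsor. Let $D_A$ be the derived group of $G_A^0$. The $D_A$-torsor $Y_A$ deduced from $Y$ is the fiber of $Q_A\to Q_A/D_A$ over the image of $q$. By (S), the map $Q\to Q_A/D_A$ factors through some $Q_{A_n}$. Lift $q_n$ to $Q_{A\times A_n}(R)$ by $(*)$, and project the lift to $Q_A$. The result lies in $Y_A(R)$. So $Y_A(k)\neq\emptyset$ by (H).

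By the Lemma below, $D$ is a direct product of algebraic groups $D_j$. Hence $Y$ is the product of the $D_j$-torsors $Y_j$ deduced from it. Each $Y_j$ is a quotient of some $Y_A$, so it has a $k$-point. Therefore $Y(k)=\prod Y_j(k)$ is not empty. This proves the reductive case.

*Step 4: the unipotent radical.* In the general case, Steps 1–3 give a $k$-point of $Q/U$. The fiber $X$ of $Q$ over this point is a $U$-torsor. Consider the pairs $(N,x)$, where $N$ is a closed normal subgroup of $U$ and $x\in(X/N)(k)$. Along a chain of subgroups we have $X/\bigcap N=\varprojlim X/N$. So by Zorn's lemma there is a pair in which $x$ lifts to no smaller $N$.

If $N\neq1$, intersect $N$ with the kernel of an algebraic quotient of $U$ in which $N$ has nontrivial image. We get $N'\subsetneq N$ such that $N/N'$ is a unipotent algebraic group. Since $H^1(k,N/N')$ is trivial, $x$ lifts to $X/N'$, a contradiction. Hence $N=1$ and $x\in Q(k)$. $\square$

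&nbsp;

Step 3 used the following lemma. It comes from Deligne's construction in [D1], 2.3, which we quote in the form given by Noot.

**Lemma.** *The derived group $D$ of $G^{{\rm red},0}$ is a direct product of semisimple algebraic $k$-groups.*

*Proof.* By (G) and restriction of scalars, $D_{\mathbb C}=\varprojlim\operatorname{MT}(A)^{\rm der}_{\mathbb C}$, where $A$ runs over the abelian varieties over $\bar k$. Fix $A$. By [N], Theorems 2.9 and 2.12, there are a complex abelian variety $A'$ and a central isogeny $\pi:\operatorname{MT}(A')^{\rm der}\to\operatorname{MT}(A)^{\rm der}$ with two properties. The induced isomorphism of adjoint groups matches the Hodge homomorphisms, and $\operatorname{MT}(A')^{\rm der}_{\mathbb C}$ is the direct product of its almost simple factors. By the first property, $\operatorname{MT}(A\times A')^{\rm der}$ is the graph of $\pi$.

We may take $A'$ to be defined over $\bar k$. Indeed, $A'$ is the fiber, at a generic complex point, of an abelian scheme over a smooth connected $\bar k$-variety. The Hodge tensors of $A\times A'$ have finite Galois orbits ([D2], 2.9, 2.11), hence finite monodromy orbits. By the theorem of the fixed part ([D-II], 4.1) they remain Hodge tensors under parallel transport. So replacing $A'$ by the fiber at a $\bar k$-point can only shrink $\operatorname{MT}(A\times A')$. The derived group still maps onto $\operatorname{MT}(A)^{\rm der}$, so by dimension it does not change.

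Thus $D_{\mathbb C}$ has a cofinal family of quotients that are direct products of almost simple groups. Let $\prod\tilde D_j$ be the simply connected cover of $D$, with each $\tilde D_j$ almost simple over $k$, and let $Z$ be the kernel of the covering. Over $\mathbb C$, the kernel of the map from $\prod\tilde D_j$ to each quotient in our family is a product of subgroups of the $\tilde D_j$. The same is then true of the intersection $Z_{\mathbb C}$ of these kernels. Hence $Z=\prod(Z\cap\tilde D_j)$ and $D=\prod\tilde D_j/(Z\cap\tilde D_j)$. $\square$

&nbsp;

It remains to produce the real points used in Steps 1 and 2.

**Proposition.** *Let $A$ be an abelian variety over a real closed field $R$ that embeds in $\mathbb C$.*

*(a) Each of the (at most two) components of $G_A$ has an $R$-point.*

*(b) If $A_n$ is a direct factor of $A$, then $G_A^0(R)\to T_n(R)$ is onto.*

*Proof.* We first reduce to $R=\mathbb R$. A counterexample is an affine variety $C$ with no $R$-point, namely a component in (a) or a fiber in (b). By the real Nullstellensatz ([BCR], §4.1) there is an identity $-1=\sum f_j^2$ among regular functions on $C$.

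Choose a model of $A$ over a finitely generated subfield $K$ of $R$. Enlarge $K$ so that the Galois group maps to the group of components through $\operatorname{Gal}(K(i)/K)$; this is possible because $R(i)$ is algebraically closed. By (G), the formation of $G_A$ then commutes with extension from $K$ to formally real fields. Enlarge $K$ again so that $C$ and the $f_j$ are defined over it. Any embedding $K\hookrightarrow\mathbb R$ preserves the identity, and so gives a counterexample over $\mathbb R$.

To find an embedding, write $K=\mathbb Q(x_1,\dots,x_d,y)$ with the $x_j$ algebraically independent, and take an irreducible polynomial $f$ over $\mathbb Q$ with $f(x,y)=0\ne\partial_yf(x,y)$. By Tarski's principle these two conditions have a solution in $\mathbb R^{d+1}$. By the implicit function theorem we can move the solution so that its first $d$ coordinates are algebraically independent. It then defines an embedding.

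Now let $R=\mathbb R$ and $V=H_1(A(\mathbb C),\mathbb Q)$. Complex conjugation on $A(\mathbb C)$ induces an involution $F=F_\infty$ of $V$. The comparison isomorphism identifies $H_{\rm DR}(A)$ with
$$W=\{x\in V_{\mathbb C}:F\bar x=x\}.$$

(a) The involution $F_\infty$ is a tensor automorphism of the Betti functor on $\mathcal M_{\mathbb R}$, and it acts on Artin motives as complex conjugation $c$. So $F$ is a point of $G_A(\mathbb C)$ in the component of $c$. It commutes with $x\mapsto F\bar x$, so it preserves $W$. Hence $F\in G_A(\mathbb R)$.

(b) The image of $G_A^0(\mathbb R)$ is open in $T_n(\mathbb R)$. The group of real points of a torus is a product of copies of $\mathbb R^\times$, $\mathbb C^\times$ and the circle, so it is generated by its identity component and its elements of order two. By (S), the elements $(\tau\mu)(-1)$ generate the $2$-torsion of $T_n(\mathbb C)$. It therefore suffices to show that each $(\tau\mu)(-1)\in\operatorname{MT}(A)(\mathbb C)=G_A^0(\mathbb C)$ is conjugate in this group to an element of $G_A^0(\mathbb R)$.

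Let $J=h(i)$ be the complex structure on $V_{\mathbb R}$, where $h:\mathbb C^\times\to\operatorname{MT}(A)(\mathbb R)$ is the Hodge homomorphism. Then $FJ=-JF$ and $\mu(-1)=iJ$. Let $\psi$ be a Riemann form on $V$. Thus $\psi$ is alternating and $J$-invariant, and $\psi(x,Jx)>0$ for $0\neq x\in V_{\mathbb R}$. Replacing it by $\psi(x,y)-\psi(Fx,Fy)$, we may assume that $F$ changes its sign. The forms
$$b(x,y)=\psi(x,Fy),\qquad b'(x,y)=\psi(x,JFy)$$
are then symmetric, and they have three further properties.

- The form $b$ is rational and is preserved by $\mu(-1)=iJ$. Hence it is preserved by every $(\tau\mu)(-1)$.
- The form $b'$ is positive definite on $W$, since there $b'(x,x)=\psi(x,J\bar x)$.
- The element $a=h(e^{\pi i/4})$ preserves $\psi$ and satisfies $JFa=aF$. Hence $b'(ax,ay)=b(x,y)$.

So the involution $a\,(\tau\mu)(-1)\,a^{-1}$ is a complex point of the real algebraic group $L=G_A^0\cap O(W,b')$. As $b'$ is definite, the polar decomposition shows that $L(\mathbb R)$ is a maximal compact subgroup of $L(\mathbb C)$. Every element of finite order in $L(\mathbb C)$ is therefore conjugate to an element of $L(\mathbb R)\subset G_A^0(\mathbb R)$. $\square$

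&nbsp;

*Remark 1.* The principle (H) does not extend to all connected affine group schemes. Take $k=\mathbb R(t)$, and let $X$ be the limit of a sequence of copies of $\mathbb G_m$ with transition maps $x\mapsto tx^3$. It is a torsor under $\varprojlim(\mathbb G_m,\,x\mapsto x^3)$. All its algebraic quotients are trivial, and it has points over every real closure of $k$. A $k$-point $(x_n)$ would give integers $v_n=\operatorname{ord}_tx_n$ with $2v_n+1=3(2v_{n+1}+1)$. The odd integer $2v_1+1$ would then be divisible by every power of $3$, which is impossible.

*Remark 2.* If torsors are compared only in $\varprojlim H^1(k,\cdot)$, taken over the algebraic quotients of $G_\sigma$, as is done implicitly in [F], then the proof ends with Step 1. Indeed, an algebraic quotient of $G^0$ is an extension of a quotient of some $G_A^0$ by a unipotent group. Since $Q_A(k)\neq\emptyset$, the corresponding quotient of $Q$ has a $k$-point. This uses only (G), (H) and part (a) of the Proposition.

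&nbsp;
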